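\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{que}[equation]{Question}
\newtheorem{setup}[equation]{Setup}

\newcommand{\opn}{\operatorname}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
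\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\Nv}{\mathrm{N}}
\newcommand{\ot}{\otimes}
\newcommand{\Tw}{\opn{Tw}}
\newcommand{\Del}{\opn{Del}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Sym}{\opn{Sym}}
\newcommand{\td}{\opn{td}}
\newcommand{\ch}{\opn{ch}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RHom}{\mathrm{R}\mathcal{H}\mathit{om}}
\newcommand{\twq}{\opn{tw{.}quant}}
\newcommand{\iso}{\xrightarrow{\simeq}}

\title[Twisted Quantization of Complex Spaces]{Twisted Deformation Quantization of Complex Spaces and Singular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yekutieli proved that the twisted Poisson deformations of a smooth algebraic variety are in bijection with its twisted associative deformations. We extend this theorem in two directions. It holds for complex manifolds, with no continuity or differentiality condition on the deformations. It also holds for a class of singular schemes and complex spaces. This class contains all varieties with terminal singularities, and all spaces of depth at least four along the locus where they are not local complete intersections. A Gorenstein fivefold shows that Kontsevich's quantization need not extend across a locus of depth three.
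\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\numberwithin{equation}{subsection}

\subsection{Twisted Deformations}
Fix a field $\K$ of characteristic $0$. By a {\em space} we mean either a separated scheme of finite type over $\K$ (the algebraic case), or a second countable Hausdorff complex space (the analytic case, with $\K=\CC$). Spaces need not be reduced. In the analytic case ``affine'' means Stein, and ``\'etale'' means locally biholomorphic.

We use the definitions of \cite[Sections 2 and 4]{Ye1} without change. Thus $(R,\m)$ denotes a {\em parameter algebra}, that is, a complete noetherian local $\K$-algebra with residue field $\K$. An {\em $R$-deformation} of $\OO_X$ is a flat and complete sheaf of associative or Poisson $R$-algebras whose reduction modulo $\m$ is identified with $\OO_X$. In the Poisson case the bracket vanishes modulo $\m$. A {\em twisted} deformation is glued from local deformations, by isomorphisms that satisfy the cocycle condition up to coherent inner gauge transformations. It has a {\em first order bracket} $\OO_X\times\OO_X\to(\m/\m^2)\ot\OO_X$.

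The main theorem of \cite{Ye1} concerns a smooth algebraic variety over a field containing $\mathbb{R}$. It gives a bijection between the equivalence classes of twisted Poisson deformations and of twisted associative deformations.

The same paper expects a similar result for complex manifolds, and points out a difficulty. Its proof uses the fact that each algebraic deformation is locally given by bidifferential operators. The analytic version of this statement is the problem raised in \cite[Remark 2.2.7]{KS}. As an abstract sheaf of $\CC$-algebras, the sheaf of holomorphic functions has K\"ahler differentials of infinite rank, so the finite dimensional formality theorem does not apply to it.

\subsection{The Twisted Quantization Theorem}
For a closed subspace $Z\subset X$ we write $\opn{depth}_Z X\ge d$ if the local cohomology sheaves $\mathcal{H}^i_Z(\OO_X)$ vanish for $i<d$. When $X$ is Cohen--Macaulay this means that $Z$ has codimension $\ge d$; see \cite[Chapter II]{BS} for the analytic case. Let $Z(X)$ be the locus where $X$ is not a local complete intersection (l.c.i.).

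\begin{dfn}\label{dfn:mild}
A space $X$ has {\em mild singularities} if $\opn{depth}_{Z(X)}X\ge3$, and $X$ is covered by affine open sets $W$ with the following property. There is a finite surjective morphism $p:Y\to W$, \'etale over $W\setminus Z(W)$, such that
\[ \opn{depth}_{p^{-1}(Z(W))}Y\ge3 \quad\text{and}\quad \opn{depth}_{Z(Y)}Y\ge4 . \]
\end{dfn}

\begin{thm}[Twisted Quantization]\label{thm:intro}
Let $X$ be a space with mild singularities, and let $R$ be a parameter algebra. There is a bijection
\[ \begin{aligned}
\twq:\ &\frac{\{\textup{twisted Poisson $R$-deformations of $\OO_X$}\}}{\textup{twisted gauge equivalence}}\\[0.3em]
&\qquad\iso\ \frac{\{\textup{twisted associative $R$-deformations of $\OO_X$}\}}{\textup{twisted gauge equivalence}}\,.
\end{aligned} \]
It preserves first order brackets. It is natural in $R$, and with respect to \'etale morphisms between such spaces. The theorem applies in particular to\textup{:}
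\begin{enumerate}
\item all complex manifolds, and all l.c.i.\ spaces\textup{;}
\item all spaces with $\opn{depth}_{Z(X)}X\ge4$, for instance Cohen--Macaulay spaces that are l.c.i.\ in codimension three\textup{;}
\item all algebraic varieties with terminal or with symplectic singularities.
\end{enumerate}
\end{thm}

This is Theorem \ref{thm:main} together with Proposition \ref{prop:examples}. The bijection comes from an equivalence of homotopy $2$-types, so it also matches automorphism groups. It depends on one universal choice, namely a formality morphism for the operad of braces.

\subsection{Outline of the Proof}
We resolve $\OO_X$ by a presheaf $Q$ of free commutative DG algebras. The multiderivations $T$ and the Hochschild cochains $C$ of $Q$ control all local deformations of the two kinds (Theorem \ref{thm:geo}).

We do not show that $T$ and $C$ are quasi-isomorphic. Instead we use a construction of Dolgushev, Tamarkin and Tsygan \cite{DTT} to get a diagram
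\[ T\longleftarrow E\longrightarrow C , \]
in which $E$ is a model for the derived symmetric algebra of the shifted tangent complex. Deformation theory only requires these arrows to be quasi-isomorphisms in low degrees. We prove that they are, on stalks, at every l.c.i.\ point (Theorems \ref{thm:low} and \ref{thm:lci}). In the analytic case the reason is that the dual of the infinite rank part of the cotangent complex has Tor amplitude in degrees $\ge1$.

It remains to cross $Z(X)$. There the only obstruction is a class in the third local cohomology of $\OO_X$, and it can be tested on the cover $Y$.

\subsection{Limits of the Result}
Some condition on the singularities is necessary, by the nonreduced examples of Mathieu \cite{Mat}. On a smooth variety, the first order term of Kontsevich's quantization is the HKR map twisted by the square root of the Todd class \cite{CV}. For this normalization the number $4$ above is optimal.

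\begin{thm}[Depth Three]
There is a normal Gorenstein affine Poisson variety of dimension $5$, smooth outside a subset $Z$ of codimension $3$, such that Kontsevich's first order quantization of the complement of $Z$ does not extend across $Z$.
\end{thm}

See Theorem \ref{thm:example}. We have not computed the first order term of our own bijection, nor compared the bijection with that of \cite{Ye1}. We also leave open the case of canonical singularities; see Question \ref{que:can}.

\subsection{Discussion of Related Work}
Quantization of smooth varieties by algebroids was proposed by Kontsevich \cite{Ko2}, on the basis of his formality theorem \cite{Ko1}. Twisted Poisson deformations, and the form of the classification, are due to Yekutieli \cite{Ye1}. Formality for sheaves of polydifferential operators, and its use for algebroids, are treated in \cite{DTT,CV,CH,BGNT}. On complex manifolds these results concern the deformations that are locally differential.

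The closest earlier result is Pridham's \cite{Pri}. He proves formality, and classifies quantizations, whenever the cotangent complex is perfect. So the case of l.c.i.\ schemes in Theorem \ref{thm:intro} is essentially his, as is the absence of a condition on $\K$ in that case. His analytic theory uses holomorphic functional calculus and polydifferential operators. The new cases here are the unrestricted analytic deformations, and the singularities that are not l.c.i. In both of them the relevant cotangent complex is not perfect. For the failure of formality in infinite dimension see \cite{Sh}.

Several tools are borrowed. The coalgebra $\Xi$ of Section \ref{sec:low} and its main property come from \cite{DTT}. Truncation in the Hochschild direction is used in \cite{Pri}, and deforming a sheaf of algebras through a free presheaf resolution follows Hinich \cite{Hi}. Extending deformations across a locus of high depth goes back to Schlessinger \cite{Sc}. For quantizations of terminal symplectic varieties this was done in \cite{BPW,Lo}.

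\section{Crossed Groupoids and DG Lie Algebras}
\numberwithin{equation}{section}

We say that a complex {\em lies in degrees $\ge n$} if its cohomology does. A homomorphism of complexes is a {\em quasi-isomorphism below degree $n$} if its cone lies in degrees $\ge n$. Equivalently, it is bijective on $\rH^i$ for $i<n$ and injective on $\rH^n$.

A crossed groupoid $G=(G_1,G_2,\opn{Ad},\opn{D})$, as in \cite[Section 1]{Ye1}, is the same as a strict $2$-groupoid. Its nerve $\Nv G$ is a homotopy $2$-type. The groups $\pi_1$ and $\pi_2$ at an object $i$ are the cokernel and the kernel of the feedback $\opn{D}:G_2(i)\to G_1(i)$. The map $\Nv G_1\to\Nv G$ is bijective on $\pi_0$, and its fiber over $i$ is the classifying space $\mathrm{B}G_2(i)$. Fibers of maps of homotopy types are always homotopy fibers. By an {\em embedding} of homotopy types we mean an equivalence onto a union of components.

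\begin{lem}\label{lem:fibers}
Let $M\to M'\to M''$ be maps of homotopy types, the first one surjective on $\pi_0$. Assume that for each point of $M$, the fiber of $M\to M'$ through it maps by an equivalence to the fiber of $M\to M''$ through it. Then $M'\to M''$ is an embedding.
\end{lem}

\begin{proof}
At each point of $M$ there is a fiber sequence
\[ \opn{Fib}(M\to M')\to\opn{Fib}(M\to M'')\to\opn{Fib}(M'\to M'') . \]
The first map is an equivalence and the second is surjective on $\pi_0$. So the last term is contractible.
\end{proof}

Let $R$ be artinian, and let $\g$ be any DG Lie algebra. The Deligne crossed groupoid $\Del(\g,R)$ is defined in \cite[Section 6]{Ye2}. Its objects are the Maurer--Cartan elements $\omega\in\m\ot\g^1$, and its $1$-morphisms come from the gauge action of $\opn{Exp}(\m\ot\g^0)$. The group of $2$-morphisms at $\omega$ is the exponential of the nilpotent Lie algebra
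\[ \opn{Coker}(d_\omega:\m\ot\g^{-2}\to\m\ot\g^{-1}),\qquad [\alpha,\alpha']_\omega=[d_\omega\alpha,\alpha'] . \]
Here $d_\omega=d+[\omega,-]$, and the feedback is $\exp(d_\omega)$. This construction commutes with filtered colimits in $\g$. The stabilizer of $\omega$ is the exponential of the space of $d_\omega$-cocycles of degree $0$. Hence the exponential map gives bijections
\begin{equation}\label{eqn:pi}
\rH^{1-k}(\m\ot\g,d_\omega)\iso\pi_k(\Nv\Del(\g,R),\omega),\qquad k=1,2 .
\end{equation}

\begin{lem}\label{lem:GM}
Let $\g\to\g'$ be a DG Lie homomorphism that is a quasi-isomorphism below degree $2$. Then $\Del(\g,R)\to\Del(\g',R)$ is a weak equivalence for every artinian $R$.
\end{lem}

\begin{proof}
A homomorphism that is surjective on $\rH^0$, bijective on $\rH^1$ and injective on $\rH^2$ is bijective on gauge classes of Maurer--Cartan elements \cite[Theorem 3.1]{Man}. By the $\m$-adic filtration, the map $\m\ot\g\to\m\ot\g'$ twisted by $\omega$ is again a quasi-isomorphism below degree $2$. Now use (\ref{eqn:pi}).
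\end{proof}

\section{The Homotopy Type of Twisted Deformations}

For a space $X$, let $\sP(R,X)$ be the crossed groupoid of associative or of Poisson $R$-deformations of $\OO_X$. We add a superscript $\mathrm{Ass}$ or $\mathrm{Pois}$ when the kind matters. Its $1$-morphisms are the gauge transformations. Its $2$-morphisms at $\cA$ are the global sections of the sheaf $\opn{IG}(\cA)=\opn{Exp}(\m\cA)$, formed with the commutator or the Poisson bracket.

We shall sheafify presheaves of homotopy $2$-types, which need only be defined on affine open sets. Sheafification preserves stalks and fibers, it inverts stalkwise equivalences, and its values satisfy \v{C}ech descent \cite[Sections 6.2 and 6.5]{Lu}.

\begin{dfn}
For artinian $R$, let $\Tw(R,-)$ be the sheaf on $X$ associated to the presheaf $\Nv\sP(R,-)$. For general $R$, put $R_i=R/\m^{i+1}$ and
$\Tw(R,X)=\opn{holim}_i\Tw(R_i,X)$.
\end{dfn}

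Let $R$ be artinian and let $y\in\Tw(R,X)$. The presheaf $\Nv\sP_1(R,-)$ is already a sheaf. Denote by $\cG_y$ the fiber of $\Nv\sP_1(R,-)\to\Tw(R,-)$ over $y$. It is a gerbe, locally equivalent to the classifying stack of a sheaf $\opn{IG}(\cA)$. We call $y$ {\em untwisted} if $\cG_y(X)$ is nonempty.

Let $J\subset\m$ be an ideal with $\m J=0$, and let $\bar y$ be the reduction of $y$ modulo $J$. The kernel of $\opn{IG}(\cA)\to\opn{IG}(\cA/J\cA)$ is $J\ot\OO_X$. It is central, and gauge transformations act trivially on it. Therefore the local liftings to $\cG_y$ of an object $i\in\cG_{\bar y}(X)$ form a gerbe banded by $J\ot\OO_X$; compare \cite[Section 7]{Ye1}. Its class
\begin{equation}\label{eqn:ob}
\opn{ob}(y,i)\in J\ot\rH^2(X,\OO_X)
\end{equation}
vanishes if and only if $i$ lifts. If $\rH^1(X,\OO_X)=0$, then any two liftings are isomorphic.

\begin{lem}\label{lem:triv}
Let $R$ be artinian, and assume $\rH^1(X,\OO_X)=0$. Then each groupoid $\cG_y(X)$ is empty or connected, and $\Nv\sP(R,X)\to\Tw(R,X)$ is an embedding onto the untwisted points. If also $\rH^2(X,\OO_X)=0$, this map is an equivalence.
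\end{lem}

\begin{proof}
Induction on the length of $R$ shows that $\cG_y(X)$ has at most one component, and that it is nonempty when $\rH^2(X,\OO_X)=0$. If $y$ comes from $\cA$, it follows that $\cG_y(X)\simeq\mathrm{B}\Gamma(X,\opn{IG}(\cA))$. Apply Lemma \ref{lem:fibers} to $\Nv\sP_1(R,X)\to\Nv\sP(R,X)\to\Tw(R,X)$.
\end{proof}

\begin{prop}\label{prop:pi0}
For every parameter algebra $R$, the set $\pi_0\Tw(R,X)$ is naturally identified with the set of twisted gauge equivalence classes of twisted $R$-deformations of $\OO_X$.
\end{prop}

\begin{proof}
Let $W$ be affine. Given a compatible system of $R_i$-deformations $\cA_i$ of $\OO_W$, the sections of $\cA=\lim\cA_i$ on any affine open set form a flat $R$-module whose reductions are the sections of the $\cA_i$ \cite[Tag 0912]{St}. Hence $\Nv\sP_1(R,W)\simeq\opn{holim}_i\Nv\sP_1(R_i,W)$.

Each fiber of $\Nv\sP_1(R,W)\to\opn{holim}_i\Nv\sP(R_i,W)$ is the homotopy limit of a tower $\mathrm{B}\Gamma(W,\opn{IG}(\cA_i))$, in which the group homomorphisms are surjective. So it is nonempty and equivalent to $\mathrm{B}\Gamma(W,\opn{IG}(\cA))$. Lemmas \ref{lem:fibers} and \ref{lem:triv} now give $\Nv\sP(R,W)\simeq\Tw(R,W)$.

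Choose an affine open covering of $X$. Its finite intersections are affine. By descent, $\Tw(R,X)$ is the homotopy limit of the nerves of the \v{C}ech cosimplicial crossed groupoid. Prasma \cite[Sections 5--6]{Pra} identifies $\pi_0$ of this limit with the set of gauge equivalence classes of descent data. For an $\OO_X$-acyclic covering, that set classifies twisted deformations, by the Decomposition and Total Trivialization Theorems of \cite[Sections 6--7]{Ye1}. These two theorems only require enough $\OO_X$-acyclic open sets, so they apply to all our spaces.
\end{proof}

\begin{lem}[Extension]\label{lem:ext}
Let $R$ be artinian, and assume $\opn{depth}_ZX\ge3$.
\begin{enumerate}
\item The restriction $\Tw(R,X)\to\Tw(R,X\setminus Z)$ is an embedding. Given an affine open covering of $X$, a point lies in the image if and only if it is untwisted on $W\setminus Z$ for each member $W$ of the covering.
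\item If $\opn{depth}_ZX\ge4$, the restriction is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be affine, and let $j:W\setminus Z\to W$ be the inclusion. We have $j_*\OO=\OO$ and $\mathrm{R}^1j_*\OO=0$. So for a deformation $\cA$ on $W\setminus Z$, the sheaves $j_*(\m^i\cA)$ have successive quotients $(\m^i/\m^{i+1})\ot\OO_W$. Descending induction gives $j_*(\m^i\cA)=\m^ij_*\cA$. By the local flatness criterion, $j_*\cA$ is a deformation of $\OO_W$. The same filtration shows that a deformation on $W$ is the direct image of its restriction. Thus $\sP(R,W)\simeq\sP(R,W\setminus Z)$.

Next, $\rH^1(W\setminus Z,\OO)=0$, and in case (2) also $\rH^2(W\setminus Z,\OO)=0$. So Lemma \ref{lem:triv} proves both assertions for $W$. Restriction is therefore a monomorphism of sheaves on $X$, and the global assertions follow.
\end{proof}

\section{Resolutions and Geometrization}\label{sec:geo}

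\begin{setup}\label{setup}
$\sI$ is a small category with finite products, $W$ is its terminal object, and $\OO$ is a presheaf of commutative $\K$-algebras on $\sI$. The parameter algebra $R$ is artinian.
\end{setup}

Flatness, surjectivity and cohomology of presheaves are understood objectwise. Let $\sP(R,\sI)$ be the crossed groupoid of flat associative or Poisson $R$-deformations $\cA$ of the presheaf $\OO$, with groups of $2$-morphisms $\opn{Exp}(\m\cA(W))$.

The linearizations $\K[h_U]$ of representable presheaves are projective, and
$\K[h_U]\ot\K[h_{U'}]=\K[h_{U\times U'}]$. Hence tensor and symmetric powers of projective presheaves are projective.

\begin{dfn}
A {\em resolution} of $\OO$ is a surjective quasi-isomorphism $(Q,d)\to\OO$ of presheaves of commutative DG algebras, such that as a graded algebra $Q=\Sym(V)$, with $V$ a projective graded presheaf concentrated in degrees $\le0$.
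\end{dfn}

Resolutions exist: adjoin copies of the $\K[h_U]$, first to cover $\OO$, and then to kill cohomology one degree at a time.

Let $M$ be a DG $Q$-module that is concentrated in degrees $\le0$ and is projective as a graded module. Then $\Hom_Q(M,-)$ preserves quasi-isomorphisms. In particular $\Hom_Q(M,Q)\simeq\Hom_Q(M,\OO)$ lies in degrees $\ge0$. This applies to $M=Q\ot Q^{\ot n}$ and to $M=\Omega^n_Q$, the $n$-th exterior power of the K\"ahler differentials. Define
\[ C^n=\Hom(Q^{\ot n},Q)[-n],\qquad T^n=\Hom_Q(\Omega^n_Q,Q)[-n] . \]
Here $\Hom$ denotes the complex of homomorphisms of presheaves. Let $C=\prod_{n\ge0}C^n$ be the Hochschild complex, and let $T=\prod_{n\ge0}T^n$ be the Gerstenhaber algebra of multiderivations. We call $n$ the {\em arity}, and the degree coming from $Q$ the {\em internal degree}. Both $C[1]$ and $T[1]$ are DG Lie algebras. Let $\tau_nC\subset C$ be the sum of $C^0,\dots,C^{n-1}$ and of the kernel of the Hochschild differential on $C^n$.

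\begin{lem}\label{lem:HKR}
The cohomology of $C$ for the Hochschild differential alone is $T$, as a Gerstenhaber algebra. The resulting maps $\tau_nC/\tau_{n-1}C\to T^n$ are quasi-isomorphisms. The complexes $T^n$ and $C/\tau_nC$ lie in degrees $\ge n$.
\end{lem}

\begin{proof}
The complex $C$ is the $Q$-linear dual of the Hochschild chain complex, whose terms are $Q\ot Q^{\ot n}$. Each $Q(U)$ is a free graded commutative algebra. So by the HKR theorem, the homology for the Hochschild differential is $\Omega^n_Q$. The terms and the homology are projective graded $Q$-modules. By induction on $n$, the cycles and boundaries are graded direct summands. Dualizing gives the first two assertions, and the product and bracket are given by the usual formulas.

Let $B_n\subset Q\ot Q^{\ot n}$ be the module of Hochschild boundaries. Then $C/\tau_nC$ is dual to the total complex of $\cdots\to Q\ot Q^{\ot(n+1)}\to B_n$. That complex is graded projective and concentrated in degrees $\le-n$. This gives the bound for $C/\tau_nC$, and the bound for $T^n$ was noted above.
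\end{proof}

\begin{thm}[Geometrization]\label{thm:geo}
In Setup \textup{\ref{setup}} there are weak equivalences
\[ \Del(C[1],R)\to\sP^{\mathrm{Ass}}(R,\sI),\qquad \Del(T[1],R)\to\sP^{\mathrm{Pois}}(R,\sI) . \]
They commute with change of $R$, and with restriction to the slice categories of $\sI$.
\end{thm}

\begin{proof}
We treat both cases together. An {\em operation} is an $R$-multilinear map in the associative case, and an alternating $R$-multilinear multiderivation in the Poisson case. Write $Q_R=R\ot Q$. Let $\mu^0$ be the sum of $d$ and the product of $Q$ in the first case, and let $\mu^0=d$ in the second. Subscripts denote arity.

\medskip\noindent{\em Step 1: the morphism.}
A Maurer--Cartan element $\omega$ corresponds to a solution $\mu=\mu^0+\omega$ of $[\mu,\mu]=0$. The operation $\mu_n$ on $Q_R$ has internal degree $2-n$. So $\mu_0=0$, and $\mu_1$ is a differential. The complex $(Q_R,\mu_1)$ consists of flat $R$-modules and reduces to a resolution of $\OO$. Hence it is a resolution of a flat presheaf $\cA=\rH^0(Q_R,\mu_1)$.

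The equations in arities $2$ and $3$ show that $\mu_2$ induces an associative product, or a Poisson bracket, on $\cA$. In the associative case an idempotent lifting of $1$ is a unit. It is the only such lifting, so restrictions preserve it.

An element $\gamma$ of degree $0$ has $\gamma_0=0$, and we send $\exp(\gamma)$ to the gauge transformation induced by $\exp(\gamma_1)$. An element $\alpha$ of degree $-1$ has a component $\alpha_0\in\m\ot Q^0(W)$. We send $\alpha$ to the class $\bar\alpha\in\m\cA(W)$ of $\pm\alpha_0$, with the sign chosen so that
\[ (d_\omega\alpha)_1=[\mu_1,\alpha_1]+[\mu_2,\alpha_0] \]
induces $\opn{ad}(\bar\alpha)$ on $\cA$. The map $\alpha\mapsto\bar\alpha$ kills $d_\omega$-boundaries. It respects brackets and the gauge action, because
\[ [d_\omega\alpha,\alpha']_0=(d_\omega\alpha)_1(\alpha'_0)\quad\text{and}\quad[\gamma,\alpha]_0=\gamma_1(\alpha_0) . \]
We obtain a morphism of crossed groupoids, with the stated naturality.

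\medskip\noindent{\em Step 2: the groups $\pi_1$ and $\pi_2$.}
Filter the complex in (\ref{eqn:pi}) by arity. This filtration is complete. The map $\m Q_R\to\m\cA$ is a quasi-isomorphism. So the $[\mu_1,-]$-cohomology in arity $n$ vanishes in negative internal degrees, and in internal degree $0$ it consists of the operations $\cA^{\ot n}\to\m\cA$. In arity $0$ there is no other cohomology.

It follows that $\rH^{-1}$ consists of the central elements of $\m\cA(W)$. Likewise $\rH^0$ is the space of derivations $\cA\to\m\cA$ of the associative or Poisson structure, modulo the $\opn{ad}(a)$ with $a\in\m\cA(W)$. The exponentials of these two spaces are $\pi_2$ and $\pi_1$ of $\sP(R,\sI)$.

\medskip\noindent{\em Step 3: surjectivity on $\pi_0$.}
Let $\cA$ be a deformation. We first lift $Q\to\OO$ to a resolution $p:(Q_R,\mu_1)\to\cA$, of modules in the associative case and of commutative algebras in the Poisson case. This is done one degree at a time. At each stage the kernel is $R$-flat and reduces to the corresponding kernel for $Q$, so the next differential lifts by projectivity.

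The map
\begin{equation}\label{eqn:lift}
Q_R\to Q\times_{\OO}\cA
\end{equation}
is surjective, and its kernel $N=\opn{Ker}(\m Q_R\to\m\cA)$ is acyclic. So the complex of $n$-ary operations with values in $N$ is acyclic. Therefore the pair formed by $\mu^0_2$ and the binary operation of $\cA$ lifts to an operation $\mu_2$ with $[\mu_1,\mu_2]=0$.

Let $n\ge3$, and suppose that $\nu=\mu_1+\dots+\mu_{n-1}$ reduces to $\mu^0$ and satisfies $[\nu,\nu]=0$ in arities $<n$. By the Jacobi identity, $[\nu,\nu]_n$ is a $[\mu_1,-]$-cocycle. It vanishes modulo $\m$. Its composite with $p$ vanishes too: for $n=3$ by the associativity or Jacobi identity of $\cA$, and for $n>3$ because its internal degree $3-n$ is negative. So it has values in $N$, and we can solve $2[\mu_1,\mu_n]=-[\nu,\nu]_n$ with $\mu_n$ taking values in $N$. This constructs $\mu$.

\medskip\noindent{\em Step 4: injectivity on $\pi_0$.}
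Suppose that $\mu$ and $\mu'$ give gauge equivalent deformations. Lifting along (\ref{eqn:lift}) gives a map $(Q_R,\mu_1)\to(Q_R,\mu'_1)$ of complexes, or of DG algebras, that covers the gauge transformation and is the identity modulo $\m$. It has the form $\exp(\gamma_1)$. After applying it, we may assume that $\mu_1=\mu'_1$ and that the two deformations are equal.

If $\mu$ and $\mu'$ agree in arities $<n$, where $n\ge2$, then $\mu_n-\mu'_n$ is a cocycle with values in $N$. It is thus a coboundary, and a gauge transformation $\exp(\gamma_n)$ removes it without changing lower arities. The product of these transformations converges in the arity filtration.
\end{proof}

For a space $X$, let $\Aff_X$ be a small model of the category of affine spaces \'etale over $X$. Its slice over $W$ is $\Aff_W$, which has finite products.

\begin{cor}\label{cor:etale}
For an affine space $W$ and artinian $R$, restriction to open subsets is an equivalence of crossed groupoids $\sP(R,\Aff_W)\to\sP(R,W)$.
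\end{cor}

\begin{proof}
A presheaf deformation is an iterated extension of copies of $\OO$, and $\OO$ is acyclic on affine spaces. So it satisfies the sheaf condition. Conversely, the sections of a sheaf deformation on affine spaces form a presheaf deformation. This settles the analytic case. In the algebraic case it identifies $\sP(R,W)$ with $\sP(R,\sI_0)$, where $\sI_0$ is the poset of affine open subsets of $W$.

In the algebraic case let $\sI$ be $\sI_0$ or $\Aff_W$, and let $Q$ be a resolution on $\sI$. The cotangent complex commutes with \'etale base change. So $Q\ot_{Q(W)}\Omega^n_{Q(W)}\to\Omega^n_Q$ is a quasi-isomorphism, and hence so is the evaluation map
\begin{equation}\label{eqn:eval}
T^n\to\Hom_{Q(W)}(\Omega^n_{Q(W)},Q(W))[-n] .
\end{equation}
By Lemma \ref{lem:HKR}, evaluation is a quasi-isomorphism on $C$ as well. Apply Lemma \ref{lem:GM}, and Theorem \ref{thm:geo} for $\sI$ and for the one-point category $\{W\}$. We see that $\sP(R,\sI)\to\sP(R,\{W\})$ is a weak equivalence for both choices of $\sI$. So restriction is a weak equivalence. It is bijective on the groups of $2$-morphisms, and the five lemma shows that it is an equivalence.
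\end{proof}

Thus $\sP(R,-)$ extends to a presheaf of crossed groupoids on $\Aff_X$. An \'etale morphism $f:X'\to X$ consequently induces a map $f^*:\Tw(R,X)\to\Tw(R,X')$, and morphisms of gerbes $f^{-1}\cG_y\to\cG_{f^*y}$. These respect the classes (\ref{eqn:ob}). For general $R$ we define $f^*$ by passing to the limit. On smooth varieties this is the pullback of \cite[Section 9]{Ye1}, since a Poisson bracket or a differential star product on $W$ extends to all of $\Aff_W$.

From now on, a {\em resolution of $\OO_X$} is a presheaf $Q$ on $\Aff_X$, with a map to $\OO$, that is a resolution on every slice. The construction above provides one. Then $C$ and $T$ are presheaves on $\Aff_X$. Their stalks are taken over the affine open neighborhoods of a point.

\section{Formality in Low Degrees}\label{sec:low}

Let $\mathrm{Ger}$ be the operad of nonunital Gerstenhaber algebras, $\mathrm{Ger}^\vee$ its Koszul dual cooperad, and $\mathrm{Ger}_\infty$ the cobar construction of $\mathrm{Ger}^\vee$. We fix a quasi-isomorphism
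\begin{equation}\label{eqn:braces}
\mathrm{Ger}_\infty\to\mathrm{Braces}
\end{equation}
as in \cite[Section 2]{DTT}. A rational Drinfeld associator provides one over $\mathbb{Q}$. It makes $C$ into a $\mathrm{Ger}_\infty$-algebra, whose underlying $\mathrm{L}_\infty$ algebra is the DG Lie algebra $C[1]$ \cite[Theorem 2]{DTT}. For the bar and cobar constructions used below see \cite[Chapter 11]{LV}.

We work in Setup \ref{setup}. Put $A=T^0=C^0=Q(W)$, and let $L=T^1\subset C^1$ be the shifted $A$-module of derivations. A cofree $\mathrm{Ger}^\vee$-coalgebra is spanned by symmetric products of {\em words}, meaning monomials in a cofree Lie coalgebra. Following \cite{DTT}, let $\Xi$ be the span of those products whose letters belong to $A$ or $L$, and in which each word has at most one letter from $L$. It is a subcoalgebra of the bar constructions of both $T$ and $C$.

A monomial with $r$ words and $k$ letters, of which $s$ are in $L$, is given
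\begin{equation}\label{eqn:gradings}
\text{arity }\ s+2-r-k\qquad\text{and}\qquad\text{weight }\ s+1-r .
\end{equation}
Its degree is the sum of its arity and its internal degree.

\begin{lem}\label{lem:Xi}
The differentials of the bar constructions of $T$ and $C$ preserve $\Xi$, and they agree on it.
\end{lem}

\begin{proof}
The differential for $T$ preserves $\Xi$, because $A\cdot L\subset L$, $[L,L]\subset L$, $[L,A]\subset A$ and $[A,A]=0$. Both differentials are coderivations, so it remains to compare their projections to the cogenerators.

For $C$, the projection sends a monomial to a cochain of arity $s+3-r-k\le3-k$. If $k\le2$, we get the internal differential, the product or the bracket, as for $T$. If $k\ge4$, we get $0$.

Let $k=3$. Only $s=r$ can contribute, and $r=3$ gives $0$ because $C[1]$ is a DG Lie algebra. For $r=1$ the letters are $a,b\in A$ and $v\in L$, and the value is a linear combination of $a\,v(b)$ and $b\,v(a)$. For $r=2$ the letters are $a\in A$ and $v,v'\in L$, and the value is a linear combination of $v(v'(a))$ and $v'(v(a))$. Apart from Koszul signs, the coefficients depend only on (\ref{eqn:braces}). By \cite[Theorem 3]{DTT} these values vanish for ordinary polynomial algebras. So the coefficients are zero.
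\end{proof}

Let $E$ be the cobar construction of $\Xi$ with values in $\mathrm{Ger}_\infty$-algebras. It is the free $\mathrm{Ger}_\infty$-algebra on $\Xi$, with a twisted differential. By adjunction, Lemma \ref{lem:Xi} gives strict homomorphisms
\begin{equation}\label{eqn:span}
T\xleftarrow{\ \phi\ }E\xrightarrow{\ \psi\ }C .
\end{equation}

A generator of $\mathrm{Ger}_\infty$ with $k\ge2$ inputs grouped into $r$ words changes the arity by $3-r-k$, and we give it weight $1-r$. The differential of $E$ preserves weight, so $E=\bigoplus_{w\in\mathbb{Z}}E_w$. The differential is the sum of the internal differential and of a part raising the arity by $1$. The maps $\phi$ and $\psi$ preserve both arity and internal degree, and $\phi(E_w)\subset T^w$.

For $w\ge0$, multiplication in $T$ gives a map from the derived symmetric power,
\[ \theta_w:\mathrm{L}\!\Sym^w_A(L)\to T^w . \]
The maps $\theta_0$ and $\theta_1$ are isomorphisms.

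\begin{lem}\label{lem:E}
For $w<0$ the complex $E_w$ is acyclic. For $w\ge0$ there is a natural chain of quasi-isomorphisms between $E_w$ and $\mathrm{L}\!\Sym^w_A(L)$, under which $\phi$ becomes $\theta_w$.
\end{lem}

\begin{proof}
Let $E'$ be the cobar construction of $\Xi$ with values in Gerstenhaber algebras. The map $\phi$ factors through the projection $E\to E'$. Filter by the total number of letters, and then by the number of factors from $\Xi$. The first filtration is exhaustive and bounded below, and the second is finite on each graded piece of the first. The projection becomes $\mathrm{Ger}_\infty\circ\Xi\to\mathrm{Ger}\circ\Xi$. So it is a quasi-isomorphism.

Let $\Lambda\subset\Xi$ be the span of the single words, and let $F\subset E'$ be the nonunital commutative algebra that it generates. This is a DG subalgebra. Filter $F\to E'$ by the number of letters, and then by the total number of words. Up to shifts, we have $E'=\mathrm{Com}(\mathrm{Lie}(\Sym^c\Lambda))$. On the associated graded, the only differentials left are the internal one and the one coming from the coproduct of $\Sym^c\Lambda$. With these, $\mathrm{Lie}(\Sym^c\Lambda)$ is the bar-cobar resolution of the abelian Lie algebra $\Lambda$. Hence $F\to E'$ is a quasi-isomorphism.

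The space $\Lambda$ has weights $0$ and $1$, so $F_w=0$ for $w<0$. In weights $0$ and $1$, the algebra $F$ agrees with the commutative bar-cobar resolution of the square zero extension $A\oplus L$. So $F_0\to A$ and $F_1\to L$ are quasi-isomorphisms.

Put $F_0^+=\K\oplus F_0$. The module $F_1=F_0^+\ot\Lambda_1$ is semi-free over $F_0^+$, as the filtration by word length shows. For $w\ge1$ we have $F_w=\Sym^w_{F_0^+}(F_1)$. Finally $F_0^+\to\K\oplus A\cong\K\times A$ is a quasi-isomorphism, and $L$ is a module over the factor $A$. So $F_w$ computes $\mathrm{L}\!\Sym^w_A(L)$. The map $F\to T$ is multiplicative, so it induces $\theta_w$.
\end{proof}

\begin{lem}\label{lem:filtered}
We have $\psi(E_w)\subset\tau_wC$, and the composite $E_w\to\tau_wC\to T^w$ equals $\phi$.
\end{lem}

\begin{proof}
Weight minus arity equals $k-1$ for a monomial of $\Xi$, and $k-2$ for a generator of $\mathrm{Ger}_\infty$. So $E_w$ has arities $\le w$. Its part of arity $w$ is spanned by iterated binary operations on single letters.

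The arity raising differential must vanish on this part, so $\psi$ sends it to Hochschild cocycles. This proves the inclusion. Both maps $E_w\to T^w$ vanish in arities $<w$. They agree in arity $w$, because they agree on letters and the identification in Lemma \ref{lem:HKR} respects products and brackets.
\end{proof}

These constructions commute with restriction. For a resolution of $\OO_X$, (\ref{eqn:span}) is therefore a diagram of presheaves on $\Aff_X$.

\begin{thm}[Low Degree Formality]\label{thm:low}
Let $x\in X$. Assume that for every $w\ge2$ the stalk of $\theta_w$ at $x$ is a quasi-isomorphism below degree $3$. Then $\phi_x$ and $\psi_x$ are quasi-isomorphisms below degree $3$. Moreover $\rH^2(E_{w,x})=0$ for $w\ge3$.
\end{thm}

\begin{proof}
We take stalks throughout. By Lemma \ref{lem:E}, $\rH^i(E_w)$ injects into $\rH^i(T^w)$ for $i\le3$. Since $T^w$ lies in degrees $\ge w$, this gives the last assertion. It also shows that $E/E_{\le4}$ lies in degrees $\ge4$.

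By Lemmas \ref{lem:HKR}, \ref{lem:E} and \ref{lem:filtered}, the maps $E_{\le4}\to\bigoplus_{w\le4}T^w$ and $E_{\le4}\to\tau_4C$ are filtered, with graded pieces $\theta_0,\dots,\theta_4$ up to quasi-isomorphism. So their cones lie in degrees $\ge3$. The three quotients $E/E_{\le4}$, $\prod_{w\ge5}T^w$ and $C/\tau_4C$ lie in degrees $\ge4$. So the cones of the induced maps on quotients lie in degrees $\ge3$ too.
\end{proof}

\section{Local Complete Intersections}

\begin{thm}\label{thm:lci}
If the space $X$ is l.c.i.\ at $x$, then the hypothesis of Theorem \textup{\ref{thm:low}} holds at $x$.
\end{thm}

The analytic case needs a lemma. Let $M\subset\CC^n$ be open, and let $\Omega^{\mathrm{alg}}_M$ be the sheaf of K\"ahler differentials of $\OO_M$ as an abstract sheaf of $\CC$-algebras. Let $\cK_M$ be the kernel of the split surjection from $\Omega^{\mathrm{alg}}_M$ to the sheaf of holomorphic $1$-forms.

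Write $\cF^\vee=\RHom(\cF,\OO)$. A complex $F$ over a ring has {\em Tor amplitude in degrees $\ge1$} if $F\ot^{\mathrm{L}}N$ lies in degrees $\ge1$ for every module $N$.

\begin{lem}\label{lem:K}
The cotangent complex of the sheaf of $\CC$-algebras $\OO_M$ is $\Omega^{\mathrm{alg}}_M$. The sheaf $\cK_M$ is flat, and $\mathcal{H}\mathit{om}(\cK_M^{\ot j},\cN)=0$ for every $j\ge1$ and every coherent sheaf $\cN$. The stalks of $\cK_M^\vee$ have Tor amplitude in degrees $\ge1$.
\end{lem}

\begin{proof}
Each stalk $\OO_{M,y}$ is a regular noetherian $\CC$-algebra. By Popescu's theorem \cite[Tag 07GC]{St} it is a filtered colimit of smooth $\CC$-algebras. So its cotangent complex is a flat module in degree $0$, and the direct summand $\cK_{M,y}$ is flat.

Let $\m_y$ be the maximal ideal. The residue field is $\CC$, so the fiber of $\Omega^{\mathrm{alg}}_M$ at $y$ is $\m_y/\m_y^2$. This is also the fiber of the sheaf of holomorphic $1$-forms. Therefore $\cK_{M,y}=\m_y\cK_{M,y}$ at every point $y$. The image of a homomorphism $\cK_{M,y}^{\ot j}\to\cN_y$ is then contained in $\bigcap_k\m_y^k\cN_y$, which is zero by Krull's theorem.

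A finitely generated $\OO_{M,y}$-module is the stalk of a coherent sheaf $\cN$ defined near $y$. Locally $\cN$ has a finite free resolution, so
\begin{equation}\label{eqn:perfect}
\cK_M^\vee\ot^{\mathrm{L}}\cN\cong\RHom(\cK_M,\cN) .
\end{equation}
The right side lies in degrees $\ge1$, by what we just proved. Arbitrary modules are filtered colimits of finitely generated ones.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:lci}}]
In the algebraic case, an affine l.c.i.\ neighborhood of $x$ has a perfect cotangent complex. By (\ref{eqn:eval}), every $\theta_w$ is a quasi-isomorphism on it.

In the analytic case let $\LL$ be the cotangent complex of the abstract sheaf of $\CC$-algebras $\OO_X$. The stalks of $Q$ are free resolutions of the local rings, so $\LL$ is represented by the sheafification of $\Omega^1_Q\ot_Q\OO$.

On $\Aff_W$, the tensor powers of this complex are bounded above, and their terms are direct summands of sums of presheaves $\OO\ot\K[h_U]$. The derived Hom from the sheafification of $\OO\ot\K[h_U]$ to $\OO_W$ is $\mathrm{R}\Gamma(U,\OO)$. It equals $\OO(U)$, since $U$ is Stein. So our complexes of presheaf homomorphisms compute the derived Hom of sheaves.

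Hence the stalk of $\theta_w$ is a direct summand, for the action of the symmetric group, of the shift by $[-w]$ of the stalk of the natural map
\begin{equation}\label{eqn:tensor}
(\LL^\vee)^{\ot w}\to(\LL^{\ot w})^\vee .
\end{equation}
Tensor products are derived for the rest of the proof. As $w\ge2$, it suffices to show that the cone of (\ref{eqn:tensor}) lies in degrees $\ge1$.

Near $x$, the space $X$ is cut out of an open set $M\subset\CC^n$ by a regular sequence of length $r$. The transitivity triangle gives $\LL\cong[\OO_X^r\to\Omega^{\mathrm{alg}}_M\ot\OO_X]$. So there is a triangle
\[ \cK\to\LL\to\cP,\qquad \cK=\cK_M\ot\OO_X,\qquad \cP=[\OO_X^r\to\OO_X^n] , \]
with $\cP$ in degrees $-1$ and $0$. The map (\ref{eqn:tensor}) is exact in each of its $w$ variables, and $\cP$ is perfect. Its cone is therefore an iterated extension of the complexes
\[ (\cP^\vee)^{\ot(w-j)}\ot\opn{Cone}\bigl((\cK^\vee)^{\ot j}\to(\cK^{\ot j})^\vee\bigr),\qquad0\le j\le w . \]
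The first factor is a finite complex of free modules in nonnegative degrees. The second factor is zero for $j\le1$. It remains to show that it lies in degrees $\ge1$ for $j\ge2$.

By adjunction and Lemma \ref{lem:K}, the target $(\cK^{\ot j})^\vee\cong\RHom_{\OO_M}(\cK_M^{\ot j},\OO_X)$ lies in degrees $\ge1$. Taking $\cN=\OO_X$ in (\ref{eqn:perfect}) gives $\cK^\vee\cong\cK_M^\vee\ot\OO_X$. So the stalks of $\cK^\vee$ have Tor amplitude in degrees $\ge1$ over $\OO_X$. Tensoring with $\cK^\vee$ thus raises the lower bound of any bounded below complex by $1$, since such a complex is the colimit of its bounded truncations. Hence the source $(\cK^\vee)^{\ot j}$ lies in degrees $\ge j\ge2$, and the cone lies in degrees $\ge1$.
\end{proof}

\section{Twisted Quantization}

In view of Proposition \ref{prop:pi0}, the next theorem contains the bijection of Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
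Let $X$ be a space with mild singularities, and let $R$ be a parameter algebra. The choice of \textup{(\ref{eqn:braces})} determines, up to homotopy, an equivalence
\[ \twq:\Tw^{\mathrm{Pois}}(R,X)\iso\Tw^{\mathrm{Ass}}(R,X) \]
with these properties.
\begin{enumerate}
\item[\textup{(i)}] It commutes with homomorphisms $R\to R'$, and with \'etale morphisms between spaces with mild singularities.
\item[\textup{(ii)}] It preserves first order brackets.
\end{enumerate}
\end{thm}

\begin{proof}
It is enough to construct the equivalence for artinian $R$, functorially in $R$, and then pass to homotopy limits.

\medskip\noindent{\em Step 1: l.c.i.\ spaces.}
Choose a resolution $Q$ of $\OO_X$. Let $\e$ be the presheaf of DG Lie algebras obtained from the $\mathrm{L}_\infty$ algebra $E[1]$ by the bar-cobar construction. It contains $E[1]$ as a quasi-isomorphic subcomplex, and $\phi,\psi$ extend to DG Lie homomorphisms on it. We get a diagram of presheaves of crossed groupoids on $\Aff_X$, functorial in $R$:
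\begin{equation}\label{eqn:chain}
\sP^{\mathrm{Pois}}(R,-)\leftarrow\Del(T[1],R)\leftarrow\Del(\e,R)\to\Del(C[1],R)\to\sP^{\mathrm{Ass}}(R,-) .
\end{equation}
The outer arrows are weak equivalences, by Theorem \ref{thm:geo} and Corollary \ref{cor:etale}. By Theorems \ref{thm:low} and \ref{thm:lci}, the maps $\e\to T[1]$ and $\e\to C[1]$ are quasi-isomorphisms below degree $2$ on stalks. By Lemma \ref{lem:GM} the inner arrows are stalkwise weak equivalences. Taking nerves and sheafifying gives the equivalence.

\medskip\noindent{\em Step 2: independence of $Q$.}
For two resolutions $Q_1$ and $Q_2$, the map $Q_1\ot Q_2\to\OO$ can be completed to a resolution by adjoining generators. So it suffices to compare resolutions $Q\subset Q'$, where $Q'$ is obtained from $Q$ by adjoining generators. Primes will denote the objects attached to $Q'$.

Let $C''\subset C'$ and $T''\subset T'$ consist of the cochains that send $Q^{\ot n}$ into $Q$. They are closed under the operations, and they restrict to $C$ and $T$. The construction of Section \ref{sec:low} applies to them, and gives a presheaf $\e''$ with maps to $\e$ and $\e'$. Here $A''=A$, and
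\[ L''=L\times_{\opn{Der}(Q,Q')[-1]}L' . \]
Both maps defining this fiber product are quasi-isomorphisms, and the second one is surjective. So $L''\to L$ and $L''\to L'$ are quasi-isomorphisms. By Lemma \ref{lem:E}, so are $\e''\to\e$ and $\e''\to\e'$.

The inclusion $Q\subset Q'$ naturally identifies the two deformations attached to a Maurer--Cartan element of $C''[1]$, and likewise for $T''[1]$. So the two diagrams (\ref{eqn:chain}) give homotopic equivalences.

If $X'\to X$ is \'etale, then $Q$ restricts to a resolution of $\OO_{X'}$, and (\ref{eqn:chain}) restricts to the corresponding diagram. This proves (i) for l.c.i.\ spaces.

\medskip\noindent{\em Step 3: mild singularities.}
By Lemma \ref{lem:ext}, $\Tw(R,X)$ is a union of components of $\Tw(R,X\setminus Z(X))$, for either kind of deformation. We show that the equivalence of Step 1 matches these unions. This defines $\twq$ for $X$, and (i) then follows from the l.c.i.\ case.

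The question is local, so let $p:Y\to W$ be as in Definition \ref{dfn:mild}. Put $U=W\setminus Z(W)$ and $U'=p^{-1}(U)$. Then $Y$ is affine, and $U'\subset Y\setminus Z(Y)$. We claim that for $y\in\Tw(R,U)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $y$ extends to $W$;
\item[(b)] $y$ is untwisted;
\item[(c)] $p^*y\in\Tw(R,U')$ is untwisted;
\item[(d)] $p^*y$ extends to $Y\setminus Z(Y)$.
\end{enumerate}
Lemma \ref{lem:ext}(1) gives (a)$\Leftrightarrow$(b). By the two parts of that lemma, each of (c) and (d) is equivalent to the extension of $p^*y$ to $Y$. Clearly (b) implies (c).

We prove (c)$\Rightarrow$(b) by induction on the length of $R$. Take a nonzero ideal $J\subset\m$ with $\m J=0$. By induction $\cG_{\bar y}$ has a global object $i$. Since $\rH^1(U',\OO)=0$, Lemma \ref{lem:triv} shows that $p^*i$ is isomorphic to the reduction of a global object of $\cG_{p^*y}$. Thus $p^*\opn{ob}(y,i)=0$. The morphism $U'\to U$ is finite, \'etale and surjective, so the trace shows that $\rH^2(U,\OO)\to\rH^2(U',\OO)$ is injective. Hence $\opn{ob}(y,i)=0$, and $i$ lifts. This proves the claim.

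Condition (d) involves only \'etale morphisms of l.c.i.\ spaces. By Step 2, it holds for $y$ if and only if it holds for $\twq(y)$. So the same is true of (a).

\medskip\noindent{\em Step 4: first order brackets.}
A first order bracket depends only on the reduction modulo $\m^2$. By the depth assumption, it is determined by its restriction to $X\setminus Z(X)$. So we may assume that $\m^2=0$ and work at an l.c.i.\ point $x$. The germs of the two deformations are then the images of one class in $\m\ot\rH^2(E_x)$. By Theorem \ref{thm:low}, this class is represented in $E_{\le2}$.

On the Poisson side the bracket is the $T^2$-component of its image under $\phi$. On the associative side it is the antisymmetrization of the arity $2$ component of its image under $\psi$. The HKR map $\tau_2C\to T^2$ is antisymmetrization, up to a normalizing constant. By Lemma \ref{lem:filtered}, the two brackets therefore differ by a universal factor $c\in\K^\times$.

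Multiplying Poisson brackets by a nonzero constant, and dividing the logarithms of inner gauge transformations by it, is an automorphism of $\sP^{\mathrm{Pois}}$. It is natural in $R$ and $X$. We compose with the automorphism that makes $c=1$.
\end{proof}

\begin{prop}\label{prop:examples}
The spaces listed in Theorem \textup{\ref{thm:intro}} have mild singularities.
\end{prop}

\begin{proof}
If $\opn{depth}_{Z(X)}X\ge4$, take $Y=W$. This includes the case $Z(X)=\emptyset$. The properties of singularities used below can be checked over an algebraic closure of $\K$.

Symplectic singularities are rational and Gorenstein. By \cite{Ka} they are stratified by subvarieties of even codimension, and are formally products along the strata. The two-dimensional slices are Du Val singularities. So $X$ is Cohen--Macaulay, and it is l.c.i.\ in codimension three.

Now let $X$ be terminal. Terminal varieties are Cohen--Macaulay and smooth in codimension two \cite[5.18 and 5.22]{KM}. Cover $X$ by affine open sets $W$ on which a multiple of the canonical divisor is principal, and let $p:Y\to W$ be the associated cyclic cover. It is \'etale over the Gorenstein locus, which contains $W\setminus Z(W)$. Moreover $Y$ is terminal and Gorenstein \cite[5.20 and 5.21]{KM}. This gives both depth three conditions.

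If $\dim Y\le2$, then $Y$ is smooth. Otherwise cut $Y$ by $\dim Y-3$ general hyperplanes. The result is a terminal Gorenstein threefold \cite[5.17]{KM}, so it has hypersurface singularities by Reid's theorem \cite[5.38]{KM}. A local ring is l.c.i.\ if its quotient by a regular sequence is. So the threefold misses $Z(Y)$, and $Z(Y)$ has codimension at least $4$.
\end{proof}

\begin{cor}
Let $X$ have mild singularities, and assume that $\rH^1(X,\OO_X)$ and $\rH^2(X,\OO_X)$ vanish. Then $\twq$ is a bijection between the gauge equivalence classes of Poisson $R$-deformations of $\OO_X$ and those of associative $R$-deformations. This applies to Stein manifolds, and to affine or Fano varieties with terminal singularities.
\end{cor}

\begin{proof}
Under these vanishing conditions, twisted and ordinary deformations have the same equivalence classes \cite[Section 7]{Ye1}. For Fano varieties the vanishing is the Kawamata--Viehweg theorem.
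\end{proof}

\section{An Example of Depth Three}

Here $\K=\CC$. On a smooth variety $U$, the twisted associative deformations over $\CC[\epsilon]/(\epsilon^2)$ are classified by the Hochschild cohomology
\[ \mathrm{HH}^2(U)\cong\rH^0(U,\textstyle\bigwedge^2\mathcal{T}_U)\oplus\rH^1(U,\mathcal{T}_U)\oplus\rH^2(U,\OO_U) , \]
where the decomposition is given by the HKR map. The last component is the class of the $2$-cocycle in a descent datum, so it is the obstruction (\ref{eqn:ob}) to being untwisted. By \cite{CV}, the globalization of Kontsevich's formality morphism induces the map $\mathrm{HKR}\circ(\td(U)^{1/2}\lrcorner\,-)$ on cohomology.

\begin{thm}\label{thm:example}
There are a normal Gorenstein affine variety $X$ of dimension $5$, a closed subset $Z$ of codimension $3$ with smooth complement $U$, and a Poisson bracket $\pi$ on $X$, with the following property. The twisted deformation of $\OO_U$ with class $\mathrm{HKR}(\td(U)^{1/2}\lrcorner\,\pi)$ does not extend to $X$.
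\end{thm}

\begin{proof}
{\em Step 1: a family of bundles.}
Let $S\subset\mathbf{P}^3$ be a smooth quartic surface. By \cite{CKM} it carries a $14$-dimensional family of simple Ulrich bundles of rank $2$. All twists of these bundles, and of their duals, have vanishing $\rH^1$. Mukai's $2$-form on their moduli space is nondegenerate, and it is given by a K\"unneth component of the second Chern character \cite[Chapter 10]{HL}.

So we can find a smooth affine surface $B$ with trivial canonical bundle, and a family $\cE$ of such bundles on $S\times B$, for which the component
\[ \sigma\in\rH^2(S,\OO_S)\ot\Gamma(B,\Omega^2_B) \]
of $\ch_2(\cE)$ is nonzero. Twisting by $\OO_S(1)$ does not change $\sigma$. After twisting, we may assume that $\Sym^3\cE\ot(\det\cE)^{-1}$ is globally generated and that $\cE^\vee$ has no sections.

\medskip\noindent{\em Step 2: the variety.}
A general section of $\Sym^3\cE\ot(\det\cE)^{-1}$ defines a smooth divisor $Y_1\subset\mathbf{P}(\cE)$. This section vanishes at finitely many points of $S\times B$, and we remove their images from $B$. Then $Y_1\to S\times B$ is finite and flat of degree $3$. The direct image of $\OO_{Y_1}$ is $\OO\oplus\cE^\vee$. By duality, the direct image of the relative canonical bundle $\omega_1$ is $\OO\oplus\cE$.

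For $k\gg0$, let $Y\to Y_1$ be the double cover defined by $\omega_1^{-1}(k)$ and a general section of its square. Then $Y$ is smooth, its relative canonical bundle over $S\times B$ is $\OO(k)$, and the direct image of $\OO_Y$ is
\[ \cF=\OO\oplus\cE^\vee\oplus\OO(-k)\oplus\cE(-k) . \]
Since $\Gamma(\cF)=\Gamma(B,\OO_B)$, the variety $Y$ is connected.

Let $S^\circ$ be the punctured affine cone over $S$. Put $V=S^\circ\times B$ and $U=Y\times_{S\times B}V$. The projection $f:U\to V$ is finite and flat of degree $6$. The varieties $S^\circ$, $V$ and $U$ are smooth, with trivial canonical bundles.

Let $X$ be the spectrum of $\Gamma(U,\OO_U)=\bigoplus_j\Gamma(S\times B,\cF(j))$. This ring is finite over $\Gamma(V,\OO_V)$. The groups $\rH^1$ of all the $\cF(j)$ vanish on each fiber over $B$. So the ring is flat over $B$, with Cohen--Macaulay fibers of dimension $3$. Thus $X$ is Cohen--Macaulay of dimension $5$. The complement $Z=X\setminus U$ is finite over $B$, and has codimension $3$. It follows that $X$ is normal. It is Gorenstein because $\omega_U$ is trivial.

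Let $\eta$ be the pullback to $V$ of a volume form on $S^\circ$, and let $\nu$ be a volume form on $U$. Define $\pi$ by
\[ \{a,b\}\,\nu=da\wedge db\wedge f^*\eta . \]
In the analytic topology $f^*\eta$ is locally a product of three exact $1$-forms. So this is a Jacobian Poisson bracket. It extends to $X$ by normality.

\medskip\noindent{\em Step 3: the obstruction.}
Since $c_1(U)=0$, the obstruction in $\rH^2(U,\OO_U)$ is $\frac12\td_2(U)\lrcorner\,\pi$. Its product with $\nu$ is a nonzero multiple of $\td_2(U)\wedge f^*\eta$.

Apply the Grothendieck--Riemann--Roch theorem to $f$, and pass to Hodge cohomology. The bundle $\OO(1)$ is trivial on $V$, and $c_1(V)=0$. So
\[ f_*\td_2(U)=2\ch_2(\cE)+6\td_2(V)\quad\text{in }\rH^2(V,\Omega^2_V) . \]
The class $\td_2(V)$ comes from the threefold $S^\circ$, so its product with $\eta$ vanishes. For the same reason, the only component of $\ch_2(\cE)$ that survives multiplication by $\eta$ is $\sigma$. The projection formula gives
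\[ f_*\bigl(\td_2(U)\wedge f^*\eta\bigr)=2\,\sigma\wedge\eta . \]
This class is nonzero, because $\rH^2(S,\OO_S)$ is a direct summand of $\rH^2(S^\circ,\OO)$. So the deformation is not untwisted on $U$. As $X$ is affine, Lemma \ref{lem:ext} shows that it does not extend to $X$.
\end{proof}

\begin{que}\label{que:can}
Does Theorem \ref{thm:main} hold for all varieties with canonical singularities? Such a variety is Cohen--Macaulay, and it is l.c.i.\ in codimension two. By Lemma \ref{lem:ext}, one has to decide whether $\twq$ and its inverse, on the l.c.i.\ locus, preserve the property of being untwisted near $Z(X)$. Our argument does not decide this at Gorenstein points of $Z(X)$ of codimension three.
\end{que}

\end{document}
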